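# The Infrared Alternative of Landau Gauge Yang–Mills Theory without a Power-Law Ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infrared solutions of the Landau gauge ghost and gluon Dyson–Schwinger equations have so far been classified by inserting powers of the momentum or asymptotic series. Here they are classified without such an ansatz. For a general regular ghost-gluon vertex and bounded gluonic loops, an exact inequality for the ghost dressing function is proven. In three and four dimensions it leaves two possibilities. Either the solution decouples, or the horizon condition holds, the gluon propagator vanishes at zero momentum, and the running coupling stays between two positive constants. In two dimensions the horizon condition always holds. The second part asks when the solution is a power law. The coupling is shown to have an infrared fixed point if and only if the ghost has an infrared exponent. For an asymptotically bare vertex in four dimensions, a fixed point forces the pure power with $\kappa=(93-\sqrt{1201})/98$. Logarithmic corrections and small oscillations are excluded. On the other hand, there are scale invariant vertices, uniformly as close to the bare one as desired, for which the equations have an infrared limit cycle.

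## I. ON THE HORIZON CONDITION: AN EXACT ALTERNATIVE FOR THE PROPAGATORS

### A. Motivation

The confinement scenarios of Gribov and Zwanziger [1] and of Kugo and Ojima [2] share one prediction for Landau gauge: the ghost dressing function $G(p)$ diverges as $p\to0$. We call this the *horizon condition*.

Alkofer's lectures [3], following Watson and Alkofer [4], derive it from the ghost Dyson–Schwinger equation (DSE). They assume that Green functions have asymptotic series in powers of the momentum. The conclusion is $G\sim(p^2)^{-\kappa}$ with $\kappa>0$, a gluon dressing function $Z\sim(p^2)^{2\kappa}$, and an infrared fixed point of the coupling. For a bare ghost-gluon vertex the gluon DSE then gives [5,6]

$$\kappa_*=\frac{93-\sqrt{1201}}{98}\approx0.595 .\tag{1}$$

It has since become clear that the horizon condition is a boundary condition. There are also *decoupling* solutions with finite $G(0)$ [7–9], and these are the ones seen on large lattices in three and four dimensions [10]. The present picture is an alternative between a decoupling family and one scaling solution [9,11,12].

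To our knowledge, every derivation of this alternative starts from powers of the momentum, possibly multiplied by logarithms. This includes the uniqueness proofs [11]. Logarithms are left open there, and they have been argued to be possible [13,14]. These analyses determine which power laws solve the equations. They do not show that a solution has to behave like a power.

In Part I we prove the alternative without assuming any asymptotic form. In Part II we determine when a power law follows, and show that it can fail.

### B. Basic Concepts

#### 1. The propagator equations

Let $d=2,3,4$ be the dimension. The ghost propagator is $-G(p)/p^2$ and the transverse gluon propagator is $D(p)=Z(p)/p^2$. The running coupling and the local ghost exponent are

$$\alpha(p)=\frac{g^2}{4\pi}\,p^{d-2}D(p)G(p)^2,\qquad \eta(p)=-\frac{d\ln G}{d\ln p^2}.$$

The ghost DSE and the transversely projected gluon DSE contain a single form factor $H(k;p,q)$ of the ghost-gluon vertex. Its first argument is the gluon momentum, and the bare vertex is $H=1$. The equations read [5]

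$$\frac1{G(p)}=\widetilde Z_3-g^2N_c\int\!\frac{d^dk}{(2\pi)^d}\,\frac{k_\perp^2}{k^2}D(k)\frac{G(q)}{q^2}H(k;p,q),\qquad q=|k-p|,$$

$$\frac1{D(p)}=\frac{g^2N_c}{d-1}\int\!\frac{d^dq}{(2\pi)^d}\,q_\perp^2\frac{G(q)G(r)}{q^2r^2}H(p;q,r)+\dots,\qquad r=|q-p|.$$

Here $\perp$ denotes the component orthogonal to $p$.

The factors $k_\perp^2$ and $q_\perp^2$ can be absorbed by the familiar shift of dimension [15]. If $f$ depends only on $|k|$ and $|k-p|$, then $\int d^dk\,k_\perp^2f=\frac{d-1}{2\pi}\int d^{d+2}k\,f$. We set

$$n=d+2,\qquad m=\frac{d-2}2,\qquad u=\frac G{p^2},\qquad w=\frac{g^2N_c}{(2\pi)^{d+1}}\frac D{p^2}.$$

We split the loops at a fixed momentum, chosen as the unit. For $p\le1/4$ the equations become

$$\frac1{G(p)}=z-(d-1)\int_{|k|<1}\!d^nk\;w(k)u(q)H(k;p,q)+O(p^2),\tag{2}$$

$$\frac1{p^2w(p)}=L(p)+O(1),\qquad L(p)=\int_{|q|<1}\!d^nq\;u(q)u(r)H(p;q,r).\tag{3}$$

The constant $z$ and the term $O(p^2)$ come from $\widetilde Z_3$ and the hard part of the loop. The term $O(1)$ collects the tree-level term, the hard part of the ghost loop and all other diagrams. Equations (2) and (3) are the form of the DSEs used below. Nothing but their size is assumed about the two remainders.

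Two further abbreviations will be needed:

$$\hat\alpha=p^{n+2}wu^2=\frac{4\pi N_c}{(2\pi)^{d+1}}\,\alpha,\qquad \rho=p^nwu=\frac{\hat\alpha}{G}.$$

#### 2. Assumptions

Fix $M\ge1$ and $\frac12<\sigma<1$.

**(A1)** The vertex is regular. That is, $1/M\le H\le M$, and for $p\le k/2$

$$\Big|H(k;p,q)-h_0(k)-h_1(k)\frac{p\cdot k}{k^2}\Big|\le M\frac{p^2}{k^2},\qquad |h_1|\le M .$$

**(A2)** $G$ is positive on $(0,2]$, with $|(p\,d/dp)^j\ln G|\le M$ for $j=1,2,3$, and

$$G(q)\le M(k/q)^{2\sigma}G(k)\qquad\text{for }q\le k.$$

**(A3)** $D$ is positive and bounded on $(0,1]$.

Assumption (A1) is a quantitative version of the infrared finiteness of the vertex used in [3–5,7]. No model for $H$ is chosen.

Assumption (A2) replaces the asymptotic series. It holds for every termwise differentiable series whose leading exponent lies in the usual range $\kappa<1$ [4,5]. It also admits logarithms, oscillations and functions with no exponent at all. The third derivative is needed only in Sec. II C.

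Assumption (A3) excludes an exact cancellation of the two terms in (3) at $p=0$. It is automatic near $p=0$ if the ghost loop diverges.

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if this holds in both directions. A constant is called *universal* if it depends only on $d,N_c,M,\sigma$. Since $2\sigma<d$, (A2) gives, with universal constants,

$$u(q)\asymp u(p)\quad\text{for }q\asymp p,\qquad\int_{|q|<p}d^nq\,u(q)\lesssim p^nu(p).\tag{4}$$

### C. The Ghost Equation Alone

As in [4,7], the ghost integral is divided into regions. Its soft part is

$$P(p)=(d-1)\int_{|k|<2p}d^nk\;w(k)u(q)H(k;p,q)\ \ge0 .$$

**Lemma 1.** *Assume (2), (A1), (A2) and $D>0$. Then $\int_0^1\rho\,dk/k<\infty$. Moreover, there are a number $y$ and a universal $C$ such that*

$$\Big|\frac1{G(p)}+P(p)-y\Big|\le CE(p)+O(p^2),\qquad E(p)=\int_0^{2p}\!\rho\,\frac{dk}k+p^2\!\int_{2p}^1\!\rho\,\frac{dk}{k^3},\tag{5}$$

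*and $E(p)\to0$ as $p\to0$.*

*Proof.* As $G>0$, the integral in (2) is bounded for $p\to0$. By Fatou's lemma, $I_0=\int_{|k|<1}d^nk\,wuh_0$ is finite, and $I_0\asymp\int_0^1\rho\,dk/k$. Put $y=z-(d-1)I_0$.

For $k\ge2p$, (A1) and (A2) give

$$u(q)H=u(k)h_0(k)+(\text{a term linear in }p\cdot k)+O\big(u(k)p^2/k^2\big).$$

The linear term drops out in the angular integration, and the remainder gives the second term of $E$. The part of $I_0$ with $k<2p$ gives the first term. Finally, $E\to0$ by dominated convergence. ∎

For an essentially monotonic $G$ this already gives a sharp criterion.

**Proposition 1.** *In the setting of Lemma 1, let $G(k)\le MG(q)$ for $q\le k$. Then the horizon condition holds if and only if $\int_0^1\alpha(p)\,dp/p=\infty$.*

*Proof.* If $G$ does not tend to infinity, it is bounded. Then $\hat\alpha=\rho G$ is integrable with respect to $dp/p$.

Conversely, suppose that $G\to\infty$ and that $\int_0^1\hat\alpha\,dp/p<\infty$. By (4), the average of $P$ over the shell $R<|p|<2R$ is

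$$\lesssim u(R)\int_{|k|<4R}d^nk\,w\ \lesssim\ \int_0^{4R}\rho\,\frac{dk}k\ \to0 .$$

Hence $y=0$, and (5) gives $1/G\le CE+O(p^2)$. But monotonicity and (A2) imply

$$G(p)E(p)\lesssim\int_0^{2p}\hat\alpha\,\frac{dk}k+\int_{2p}^1\hat\alpha\,\Big(\frac pk\Big)^{2-2\sigma}\frac{dk}k\ \to0,$$

and also $p^2G\to0$. This is a contradiction. ∎

This criterion does not by itself rule out a coupling which tends to zero slowly. For that we need the gluon equation.

### D. An Exact Inequality

The size of the ghost loop is measured by the decreasing function

$$S(p)=1+\int_p^1G(q)^2q^{2m-1}dq .$$

**Lemma 2.** *Assume (A1) and (A2). For $p\le k\le1/4$, with universal constants,*

$$L(p)\asymp S(p)-1,\qquad p^{2m}G(p)^2\lesssim S(p),\qquad S(p)\lesssim(k/p)^{4\sigma-2m}S(k).\tag{6}$$

*Proof.* In the region $q\ge2p$ one has $u(r)\asymp u(q)$. Its contribution to $L$ is therefore $\asymp S(2p)-1$.

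In the region $q\le2p$ at least one of $q,r$ is at least $p/2$. By (4) its contribution is $\lesssim p^nu(p)^2=p^{2m}G(p)^2$.

Again by (4), $p^{2m}G(p)^2\asymp S(p)-S(2p)\asymp S(2p)-S(4p)$. This proves the first two claims.

For the third, (A2) and $4\sigma>2m$ give $S(p)-S(k)\lesssim(k/p)^{4\sigma-2m}k^{2m}G(k)^2$. Now apply the second claim at $k$. ∎

**Theorem 1.** *Assume (2), (3) and (A1)–(A3). Then $y=\lim_{p\to0}1/G(p)\ge0$ exists.*

*For $d=2$ one has $y=0$ and $D(p)\to0$.*

*For $d=3,4$ and small $p$,*

$$\Big|\frac1{G(p)}-y\Big|\lesssim\frac{p^m}{\sqrt{S(p)}},\tag{7}$$

*and exactly one of the following holds.*

**(D)** *$y>0$. Then $D(p)\asymp1$ and $\alpha(p)\asymp p^{d-2}$ for small $p$.*

**(S)** *$y=0$. Then there are universal constants $c,C>0$ and $\kappa_0>(d-2)/4$ such that, for all sufficiently small $p$ and $q\le k$,*

$$c\le\alpha(p)\le C,\qquad \frac{G(q)}{G(k)}\ge c\Big(\frac kq\Big)^{2\kappa_0}.\tag{8}$$

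*Moreover $D(p)=O(p^c)$.*

*Proof.* By (A3), the left side of (3) is bounded below by a positive constant. Together with (3) and (6), this gives

$$p^2w\asymp\frac1S,\qquad\rho\asymp\frac{p^{2m}G}S,\qquad\hat\alpha\asymp\frac{p^{2m}G^2}S=-\frac{d\ln S}{d\ln p}.\tag{9}$$

In particular $\alpha$ is bounded, by (6).

Since $S$ is decreasing, (4) and (9) give

$$P(p)\lesssim\frac1{S(2p)}\int_{|k|<2p}d^nk\,\frac{u(q)}{k^2}\lesssim\frac{p^{2m}G(p)}{S(p)}\lesssim E(p).$$

Lemma 1 thus becomes $|1/G-y|\lesssim E+p^2$. Therefore $1/G\to y\ge0$.

Let $d=2$. If $y>0$, then $S\asymp\ln(1/p)$ and $\rho\asymp1/\ln(1/p)$. This contradicts $\int_0^1\rho\,dk/k<\infty$. So $y=0$, whence $S\to\infty$ and $D\to0$.

Let now $d>2$, so that $m>0$. By (6) and (9), $\rho(k)\lesssim k^m/\sqrt{S(k)}$. We use the monotonicity of $S$ in the first term of $E$, and the third estimate of (6) in the second. The result is

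$$E(p)\lesssim\frac1{\sqrt{S(p)}}\Big[\int_0^{2p}k^{m-1}dk+p^2\int_{2p}^\infty k^{m-3}\Big(\frac kp\Big)^{2\sigma-m}dk\Big]+p^2\lesssim\frac{p^m}{\sqrt{S(p)}}+p^2 .$$

The second integral converges because $\sigma<1$. Also by (6), $p^m/\sqrt S\gtrsim p^{2\sigma}$, so the term $p^2$ is negligible. This proves (7).

If $y>0$, then $S(0)<\infty$, and (9) gives case (D).

If $y=0$, then (7) states that $p^{2m}G^2/S\gtrsim1$. By (9), both $\alpha$ and $-d\ln S/d\ln p$ are bounded away from zero. Hence $S(q)/S(k)\ge(k/q)^{c'}$ for some $c'>0$. As $D\asymp1/S$ and $G\asymp p^{-m}\sqrt S$, the remaining claims follow with $\kappa_0=m/2+c'/4$.

It remains to see that the constants in (S) are universal. We now know that $S\to\infty$. So the remainder in (3) is negligible below some momentum, and there (9) holds with universal constants. Larger loop momenta contribute only $O(p^2)$ to $E$. Repeating the argument gives universal constants in (8). ∎

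For a power law, (8) is the relation between ghost and gluon exponents found in [3,4], together with the strict bound $\kappa>(d-2)/4$. In case (S) the propagator $D$ is positive and vanishes at zero momentum. It therefore has no Källén–Lehmann representation with a positive measure.

For $d=2$, the vanishing of $D(0)$ and the absence of decoupling solutions were known [16]. Theorem 1 adds an ansatz-free proof that $G$ diverges.

### E. Summary of Part I

Under the assumptions stated:

▶ For essentially monotonic $G$, the ghost DSE alone makes the horizon condition equivalent to $\int_0\alpha\,dp/p=\infty$.

▶ For the coupled equations in $d=3,4$, three statements are equivalent: $G(0)=\infty$, $D(0)=0$, and $\alpha\not\to0$.

▶ There is no intermediate behaviour. The coupling either vanishes like $p^{d-2}$ or stays above a universal positive constant.

▶ In $d=2$ the DSEs do imply the horizon condition.

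## II. WHEN IS THE INFRARED SOLUTION A POWER LAW?

### A. Starting Point

From now on $d=3,4$ and the solution is of type (S). We assume that the vertex has a scale invariant infrared limit,

$$H(\epsilon k;\epsilon p,\epsilon q)\to H_*(k;p,q)\qquad(\epsilon\to0).$$

By (A1), $H$ differs from $h_0(k)$ by $O(p/k)$. Hence $h_0(k)$ also converges, to a constant $h_*$.

For any sequence $p_j\to0$ define

$$u_j(p)=\frac{u(p_jp)}{u(p_j)},\qquad w_j(p)=p_j^{n+2}u(p_j)^2\,w(p_jp),$$

so that $w_j(1)=\hat\alpha(p_j)$.

**Lemma 3.** *Along a subsequence, $u_j\to\bar u$ in $C^1_{\rm loc}(0,\infty)$ and $w_j\to\bar w$ pointwise. The limits solve*

$$\frac1{p^2\bar u(p)}=(d-1)\!\int\!d^nk\,\bar w(k)\big[h_*\bar u(k)-H_*\bar u(q)\big],\qquad\frac1{p^2\bar w(p)}=\int\!d^nq\,\bar u(q)\bar u(r)H_* ,\tag{10}$$

*where in the first integral the angular integration is performed first. The function $p^2\bar u$ obeys the power bounds on $G$ in (A2) and (8).*

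*Proof.* The convergence of $u_j$ follows from (A2) and the Arzelà–Ascoli theorem.

After rescaling, the remainders in (2) and (3) are $O(p_j^2G(p_j))$ and $O(1/S(p_j))$. Both tend to zero. The same holds for the contributions of loop momenta above any fixed scale.

In (3), dominated convergence applies at small $q$ and $r$ because $\sigma<1$, and at large $q$ because $\kappa_0>m/2$. This gives $w_j\to\bar w$ and the second equation.

In (2), substitute $z=(d-1)I_0$. The estimates for $E$ and $P$ in Part I, with $\rho\asymp1/G$, then provide an integrable majorant. ∎

For $\bar u=p^{-2-2\kappa}$ define, at $|p|=1$,

$$J(\kappa)=\int\!d^nq\,(qr)^{-2-2\kappa}H_*,\qquad I(\kappa)=(d-1)\!\int\!d^nk\,k^{4\kappa-d}\big[h_*k^{-2-2\kappa}-H_*q^{-2-2\kappa}\big].$$

A pure power solves (10) if and only if $I(\kappa)=J(\kappa)$, and then $\hat\alpha=1/J(\kappa)$. By Hölder's inequality, $J$ is strictly log-convex.

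### B. Running Coupling and Infrared Exponent

**Theorem 2.** *The coupling $\alpha(p)$ has a limit as $p\to0$ if and only if $\eta(p)$ has a limit $\kappa$. In that case $m/2<\kappa<1$ and $I(\kappa)=J(\kappa)=1/\hat\alpha(0)$.*

The proof adapts two classical ideas to a nonlinear equation: the maximum principle of Choquet and Deny [17], and Pólya peaks [18].

*Proof.* If $\eta\to\kappa$, every limit $\bar u$ is the pure power with exponent $\kappa$. Hence $\hat\alpha\to1/J(\kappa)$ and $I(\kappa)=J(\kappa)$.

Conversely, let $\hat\alpha\to\hat\alpha_0$. Every limit in Lemma 3 then satisfies

$$\frac{\bar u(p)^2}{\hat\alpha_0}=\int d^nq\;\bar u(pq)\,\bar u(pr)\,H_*(1;q,r),\qquad r=|q-e|,\tag{11}$$

with $e$ a unit vector. Let $\bar\eta$ be the local exponent of $p^2\bar u$. Differentiating (11) at $p=1$ gives

$$2\bar\eta(1)=\langle\bar\eta(q)+\bar\eta(r)\rangle ,$$

where the average is over a probability density which is positive everywhere.

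Let $\eta_+$ and $\eta_-$ be the upper and lower limits of $\eta$ as $p\to0$. Choose $p_j$ with $\eta(p_j)\to\eta_+$. Then $\bar\eta\le\eta_+=\bar\eta(1)$, and the averaging identity forces $\bar\eta\equiv\eta_+$. The same argument applies to $\eta_-$. Thus both pure powers occur as limits, and $J(\eta_\pm)=1/\hat\alpha_0$.

Suppose that $\eta_-<\kappa<\eta_+$ for some $\kappa$. By strict convexity, $J(\kappa)<1/\hat\alpha_0$.

Both pure powers are $C^1_{\rm loc}$ limits. So arbitrarily deep in the infrared there are arbitrarily long intervals of $\ln p$ on which $p^{2\kappa}G$ increases, and others on which it decreases. Below $p=1/j$, choose an increasing interval lying below a decreasing one, both of length $j$. Let $p_j$ maximize $p^{2\kappa}G$ over the smallest interval containing both.

In $\ln p$, this point has distance at least $j$ from both ends. The corresponding limit therefore obeys $\bar u(p)\le p^{-2-2\kappa}$ for all $p$, with $\bar u(1)=1$. Now (11) gives $1/\hat\alpha_0\le J(\kappa)$, a contradiction. Hence $\eta_-=\eta_+$. ∎

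By Theorem 1 the coupling is bounded. Theorem 2 therefore applies whenever $\alpha$ is monotonic near $p=0$. In particular it applies if $\alpha$ obeys a renormalization group equation $p\,d\alpha/dp=\beta(\alpha)$ with a single-valued $\beta$-function.

### C. Absence of Logarithms

Theorem 2 still allows a slowly varying factor in $G$, such as the logarithms of [13,14]. We now exclude it for a vertex which becomes bare in the infrared.

**Theorem 3.** *Let $d=4$ and $H=1+O\big((k^2+p^2+q^2)^\gamma\big)$ with $\gamma>0$. There is an $\varepsilon_0>0$, depending only on $M$ and $\gamma$, such that for a solution of type (S) the following are equivalent:*

*(a) $\alpha(p)$ has a limit as $p\to0$;*

*(b) $\limsup_{p\to0}|\eta(p)-\kappa_*|\le\varepsilon_0$;*

*(c) for some $c_G,c_Z,\delta>0$,*

$$G=c_G\,(p^2)^{-\kappa_*}\big(1+O(p^{2\delta})\big),\qquad Z=c_Z\,(p^2)^{2\kappa_*}\big(1+O(p^{2\delta})\big).$$

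The fixed point then has the value known from [5], $\alpha(0)\approx2.972$ for $N_c=3$. The proof occupies the next two subsections.

#### 1. The linearized equations

Put $x=p^2=e^t$ and $v(y)=\Gamma(3-y)/\Gamma(y)$. We use the standard convolution formula in $\mathbb R^6$,

$$x^{-a}*x^{-b}=\pi^3v(a)v(b)v(6-a-b)\,x^{3-a-b}.$$

For $2<a+b<3$ its analytic continuation is the integral subtracted at $p=0$. With $a=1+\kappa$ and $b=2-2\kappa$ one finds

$$J=\pi^3v(a)^2v(b+2),\qquad I=-3\pi^3v(a)v(b)v(a+2).$$

Since $v(y)/v(y+2)=(y+1)y(y-1)(y-2)$,

$$\frac IJ=\frac{12(2\kappa-1)(3-2\kappa)}{(1+\kappa)(2+\kappa)} .\tag{12}$$

The only root of $I=J$ in $(\frac12,1)$ is $\kappa_*$, as in [5,6], and it is simple. Thus (a) implies (b), by Theorem 2. Clearly (c) implies (a). It remains to show that (b) implies (c).

From here on $\kappa=\kappa_*$. Write $u=x^{-a}U(t)$ and $w=x^{-b}W(t)/J$. For $H_*=1$, the equations (10) take the form

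$$U\,B_1(W,U)=1,\qquad W\,B_2(U,U)=1,$$

with translation invariant bilinear maps $B_1,B_2$. In terms of $R_y(s)=v(y+s)/v(y)$,

$$\begin{aligned}B_1(x^{-s},x^{-s'})&=R_b(s)R_a(s')R_{a+2}(-s-s')\,x^{-s-s'},\\ B_2(x^{-s},x^{-s'})&=R_a(s)R_a(s')R_{b+2}(-s-s')\,x^{-s-s'}.\end{aligned}\tag{13}$$

Eliminating $W$ leaves a single equation,

$$\Phi[U]:=U\,B_1\big(1/B_2(U,U),\,U\big)-1=0 .$$

Note that $\Phi$ does not change if $U$ is multiplied by a constant. Its linearization at $U=1$ multiplies $x^{-s}$ by

$$F(s)=1-T_a(s)\big(2T_b(s)-1\big),\qquad T_y(s)=R_y(s)R_{y+2}(-s).\tag{14}$$

Up to the normalization $T_a(0)=T_b(0)=1$,

$$T_a\propto\frac{\Gamma(2-\kappa-s)\,\Gamma(s-\kappa)}{\Gamma(3+\kappa-s)\,\Gamma(1+\kappa+s)},\qquad T_b\propto\frac{\Gamma(1+2\kappa-s)\,\Gamma(2\kappa-1+s)}{\Gamma(4-2\kappa-s)\,\Gamma(2-2\kappa+s)} .$$

**Lemma 4.** *In some strip $|{\rm Re}\,s|\le\delta_0$, the function $F$ is analytic and its only zero is a simple zero at $s=0$. In this strip $F(s)-1=O(|s|^{-2-4\kappa})$ for large $|s|$.*

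*Proof.* Stirling's formula gives $T_a=O(|s|^{-2-4\kappa})$ and $T_b=O(1)$. At the origin, $F(0)=0$ and

$$F'(0)=-T_a'(0)-2T_b'(0)=\frac d{d\kappa}\ln\frac IJ\ne0 .$$

It thus suffices to show $F(i\nu)\ne0$ for $\nu>0$.

We use the product formula

$$\Big|\frac{\Gamma(y+i\nu)}{\Gamma(y)}\Big|^2=\prod_{j\ge0}\Big(1+\frac{\nu^2}{(y+j)^2}\Big)^{-1}.$$

Since $|j-\kappa|<1+\kappa+j$ and $2-\kappa+j<3+\kappa+j$, comparing factors gives $|T_a(i\nu)|<1$.

Next put $\vartheta=3-4\kappa\in(0,1)$. Then $1/T_b(s)=f_{2\kappa-1}(s)\,f_{2\kappa+1}(-s)$, where

$$f_y(s)=\frac{\Gamma(y+\vartheta+s)\,\Gamma(y)}{\Gamma(y+s)\,\Gamma(y+\vartheta)}=1+\frac{\vartheta\,\Gamma(y)}{\Gamma(1-\vartheta)\Gamma(y+\vartheta)}\int_0^\infty(1-e^{-s\tau})\frac{e^{-(y+\vartheta)\tau}}{(1-e^{-\tau})^{1+\vartheta}}\,d\tau .$$

The last form follows from Euler's beta integral. The weight multiplying $1-e^{-s\tau}$ is positive and decreasing. Hence ${\rm Re}\,f_y(i\nu)\ge1$ and ${\rm Im}\,f_y(i\nu)\ge0$. It follows that

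$${\rm Re}\,\frac1{T_b(i\nu)}={\rm Re}f_{2\kappa-1}\,{\rm Re}f_{2\kappa+1}+{\rm Im}f_{2\kappa-1}\,{\rm Im}f_{2\kappa+1}\ \ge1,$$

with all $f_y$ evaluated at $i\nu$. This is equivalent to $|2T_b(i\nu)-1|\le1$. By (14), $F(i\nu)\ne0$. ∎

#### 2. Convergence to the power law

Assume (b). Without loss of generality $\gamma\le1/10$. Put

$$\varphi=\ln(x^\kappa G),\qquad \xi=\varphi'(t)=\kappa-\eta .$$

Multiply $\xi$ by a smooth cutoff which equals one for very negative $t$, and redefine $\varphi$ accordingly. We may then assume that $|\xi|\le2\varepsilon_0$ on the whole line, and that $\xi'$ and $\xi''$ are bounded in terms of $M$.

*Step 1: the remainders.* We claim that, for small $\varepsilon_0$,

$$\Phi[e^\varphi](t)=O(e^{\gamma t/10})\qquad(t\to-\infty).\tag{15}$$

In the gluon equation, the remainder and the cutoff change $L\asymp xG^2$ by $O(1)$. As $2\kappa-1>0.19$, this is a relative error $O(x^\gamma)$. For the same reason the term $H-1$ gives a convergent integral of relative size $O(x^\gamma)$. Hence

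$$W=\frac{1+O(x^\gamma)}{B_2(e^\varphi,e^\varphi)} .\tag{16}$$

In the ghost equation, the region $k<2p$ has a relative error $O(x^\gamma)$. For $k>2p$, consider the angular average of the error in the integrand. It is both $O(wu\,k^{2\gamma})$ and $O(wu\,p^2/k^2)$, and therefore $O(wu\,k^{\gamma/5}(p/k)^{9/5})$.

Now $\rho(k)\lesssim(k/p)^{2\kappa+4\varepsilon_0}/G(p)$ and $2\kappa<1.2$. So the integral converges and is $O(p^{\gamma/5}/G)$. The terms $O(p^2)$ are smaller still. This proves (15).

*Step 2: the nonlinear terms.* Fix a small $\delta>0$ with $2\delta<\delta_0$ and $3\delta/2\le\gamma/10$. Define

$$\mathcal N(t)=\sup_\tau e^{-\delta|\tau|}|\xi(t+\tau)|,\qquad\mathcal L\xi=\frac d{d\epsilon}\Phi[e^{\epsilon\varphi}]\Big|_{\epsilon=0}.$$

We claim that

$$|\mathcal L\xi|\lesssim\mathcal N,\qquad|\Phi[e^\varphi]-\mathcal L\xi|\lesssim\mathcal N^2 .\tag{17}$$

By translation and scale invariance we may take $t=0$ and $\varphi(0)=0$. Let $\|f\|_\theta=\sup_\tau e^{-\theta|\tau|}(|f|+|f'|)$. We have

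$$|\varphi(\tau)|\le|\tau|\min\big(2\varepsilon_0,\ \mathcal N(0)e^{\delta|\tau|}\big).$$

So for $0\le\epsilon\le1$ the function $U=e^{\epsilon\varphi}$ obeys

$$\|\partial_\epsilon^jU\|_\theta\lesssim\mathcal N(0)^j,\qquad j=0,1,2,$$

with some $\theta=O(\delta+\varepsilon_0)$.

The function $B_2(U,U)(\tau)$ is the average of $U(\tau+\tau_1)U(\tau+\tau_2)$ over a probability distribution. This distribution has exponential moments because $\kappa>\frac12$. In particular $B_2(U,U)\gtrsim e^{-4\varepsilon_0|\tau|}$. Hence $W=1/B_2(U,U)$ obeys the same bounds as $U$, with a larger $\theta=O(\delta+\varepsilon_0)$.

Finally, symmetrizing under $k\to p-k$ gives

$$\int d^6k\,w(k)[u(k)-u(q)]=\frac12\int d^6k\,[w(k)-w(q)][u(k)-u(q)] .$$

There is no surface term, since $\kappa<1$. For the same reason the right side shows that $|B_1(W,U)(0)|\lesssim\|W\|_\theta\|U\|_\theta$ for small $\theta$. Taylor's formula in $\epsilon$ now gives (17).

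*Step 3: inversion.* By (17), $\mathcal L$ is convolution with a finite measure. By (14) it multiplies $e^{-st}$ by $-F(s)/s$. The inverse multiplier is

$$-\frac s{F(s)}=-s+\frac{s\,(F(s)-1)}{F(s)} .$$

By Lemma 4, the last term is analytic and integrable along vertical lines in the strip. It is thus the transform of a kernel $\Omega$ with $|\Omega(\tau)|\lesssim e^{-\delta_0|\tau|}$. For $f=\mathcal L\xi$ we obtain

$$\xi=f'+\Omega*f .\tag{18}$$

By (15) and (17), $|f|\lesssim Q:=\mathcal N^2+C_1e^{3\delta t/2}$ for all $t$. Only $C_1$ depends on the solution. Also $Q(t+\tau)\le e^{2\delta|\tau|}Q(t)$, so that $|\Omega*f|\lesssim Q$.

Average (18) over $[t-h,t+h]$ with $0<h\le1$. Since $\xi''$ is bounded,

$$|\xi(t)|\lesssim h^2+Q(t)/h .$$

If $Q\le1$, choose $h=Q^{1/3}$, which gives $|\xi|\lesssim Q^{2/3}$. If $Q>1$, this bound is trivial. As $\mathcal N\le2\varepsilon_0$, we get

$$|\xi(t)|\le C\varepsilon_0^{1/3}\,\mathcal N(t)+C_2e^{\delta t},$$

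with $C$ depending only on $M$ and $\gamma$.

Now take the weighted supremum which defines $\mathcal N$. It reproduces both $\mathcal N(t)$ and $e^{\delta t}$. For $C\varepsilon_0^{1/3}\le\frac12$ this gives $\mathcal N(t)\le2C_2e^{\delta t}$.

Hence $\varphi={\rm const}+O(e^{\delta t})$, which is (c) for $G$. The statement for $Z$ follows from (16). This proves Theorem 3. ∎

### D. Limit Cycles

One might hope that the oscillations allowed by Theorem 1 never occur for a scale invariant vertex. This is not so.

**Theorem 4.** *Let $d=4$ and $\varepsilon>0$. There is a smooth, scale invariant vertex $H_*$ with the following properties.*

*(i) It is symmetric in the two ghost momenta, satisfies (A1) for some $M$, and obeys $|H_*-1|\le\varepsilon$.*

*(ii) The equations (10) have a solution with $G=(p^2)^{-\kappa_*}U(\ln p^2)$, where $U$ is positive, periodic and not constant.*

*This is a solution of (2) and (3) of type (S) whose coupling has no infrared limit.*

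*Proof.* The idea is to tune the vertex to a Hopf bifurcation [19].

*The vertex.* Let $X(s)=1-2R_a(s)R_{b+2}(-s)$. As $X(0)=-1$, we can fix $\nu>0$ with $X(i\nu)\ne0$. Choose a smooth $\chi$ with compact support in $(0,\infty)$ and $\sum_j\chi(\tau+2\pi j/\nu)=\nu/2\pi$. For $\mathbf c=(c_0,c_1)\in\mathbb R\times\mathbb C$ put

$$f_{\mathbf c}(\tau)=\chi(\tau)\big[c_0+2\,{\rm Re}(c_1e^{i\nu\tau})\big].$$

Then $\int f_{\mathbf c}\,e^{-ij\nu\tau}d\tau$ equals $c_0,c_1,0$ for $j=0$, $j=1$, $j\ge2$, respectively.

For a large multiple $\Lambda$ of $2\pi/\nu$, define

$$H_*=1-V\Big(\ln\frac{k^2}{p^2}\Big)-V\Big(\ln\frac{k^2}{q^2}\Big),\qquad V(\tau)=\frac{2J}{3\pi^3}\,e^{-\kappa\tau}f_{\mathbf c}(\tau-\Lambda),$$

with $J=J(\kappa_*)$ the bare value. For bounded $\mathbf c$ and large $\Lambda$ this vertex satisfies (i), with $h_*=1$ and $H_*-1=O(e^{-\kappa\Lambda})$.

*The equations.* The system (10) becomes

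$$\Psi(U,\mathbf c):=U\,(B_1+E_1)(W,U)-1=0,\qquad W=\frac1{(B_2-E_2)(U,U)} .$$

Here $E_i(f,g)(t)=\int f(t+\tau)g(t+\tau')\,d\mu_i(\tau,\tau')$, and the $\mu_i$ are finite signed measures, linear in $\mathbf c$.

Some of these terms force an internal ghost momentum to be soft, of squared size $e^{-\Lambda}p^2$. Their total variation is

$$O\big(e^{-\kappa\Lambda}e^{-(2-\kappa)\Lambda}\big)=O(e^{-2\Lambda}).$$

This covers all of $\mu_2$, and the part of $\mu_1$ which comes from the second $V$.

The remaining part of $\mu_1$ is the angular average of $(k/q)^{2a}f_{\mathbf c}(\tau-\Lambda)\,d\tau$, where

$$\tau=\ln\frac{k^2}{p^2},\qquad \tau'=\ln\frac{q^2}{p^2}=\tau+O(e^{-\Lambda/2}).$$

At fixed angle the map $\tau\mapsto\tau'$ is $C^1$-close to the identity. So both marginals of $\mu_1$ differ from $f_{\mathbf c}(\tau-\Lambda)\,d\tau$ by $o(1)$ in total variation as $\Lambda\to\infty$.

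We work in the Banach algebra $\mathcal A$ of real $2\pi/\nu$-periodic functions, with norm $\sum_j(1+|j|)^3|U_j|$ in terms of Fourier coefficients. The maps $B_2,E_1,E_2$ are bounded on $\mathcal A$, being integrals of products of translates.

The map $B_1$ is bounded as well. By (13) and Stirling's formula, its coefficient on the harmonics $j,j'$ is

$$O\big((1+|j|)^{4\kappa-1}(1+|j'|)^{1-2\kappa}(1+|j+j'|)^{-3-2\kappa}\big).$$

Hence $\Psi$ is smooth near $U=1$.

*Tuning.* The function $\Psi(1,\mathbf c)$ is constant in $t$. The linearization at $U=1$ multiplies $e^{-ij\nu t}$ by a number $F_j(\mathbf c)$. From the marginals of $\mu_1$ we read off

$$\Psi(1,\mathbf c)=c_0+o(1),\qquad F_j(\mathbf c)=F(ij\nu)+c_0+\delta_{j1}\,c_1X(i\nu)+o(1)\quad(j\ge1).$$

The errors are uniform in $j$, and small in $C^1$ on bounded sets of $\mathbf c$.

So for large $\Lambda$ the equations $\Psi(1,\mathbf c)=0$ and $F_1(\mathbf c)=0$ have a solution $\mathbf c^\Lambda$ near $(0,-F(i\nu)/X(i\nu))$, and their Jacobian is invertible there. By Lemma 4, $\inf_{j\ge2}|F_j(\mathbf c^\Lambda)|>0$.

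*Bifurcation.* Put $U=1+\zeta(\cos\nu t+\psi)$, where $\psi\in\mathcal A$ has no harmonics $0,\pm1$. Split $\Psi$ into its mean and the rest, and divide the rest by $\zeta$.

The resulting map is smooth in $(\zeta,\psi,\mathbf c)$ and vanishes at $(0,0,\mathbf c^\Lambda)$. Its derivative in $(\psi,\mathbf c)$ at this point is invertible. Indeed, it acts on $\psi$ by the multipliers $F_j$ with $|j|\ge2$, and on $\mathbf c$ by the Jacobian above. The implicit function theorem gives a solution for every small $\zeta\ne0$.

Since $\mathcal A\subset C^3$, this solution satisfies (A2) and (A3). Splitting the loops at momentum one gives (2) and (3). Its local exponent $\eta$ is periodic and not constant. By Theorem 2, $\alpha$ has no limit. ∎

### E. Summary of Part II

For solutions obeying the horizon condition:

▶ An infrared fixed point and an infrared exponent imply each other.

▶ For an asymptotically bare vertex in $d=4$, a fixed point implies the pure power $\kappa_*$ with power-suppressed corrections. The leading term of the asymptotic series is thus derived, and logarithms are excluded.

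▶ For such a vertex the only remaining possibility is an unending oscillation of the coupling, during which $\eta$ repeatedly departs from $\kappa_*$ by more than $\varepsilon_0$.

▶ For general regular vertices, log-periodic solutions exist. In this class the fixed point obtained in [3,4] depends on the series assumption, whereas the bounds (8) do not.

## III. OUTLOOK

The alternative between decoupling and an infrared finite, non-vanishing coupling is a property of the propagator equations themselves. It does not depend on the trial functions used to solve them.

The results have three limitations. First, the regularity of the vertex, the boundedness of the gluonic diagrams, and (A2) and (A3) are assumed. They have not been derived from the full tower of DSEs. In particular, the vertex of Theorem 4 is not claimed to solve its own DSE. Second, in $d=3,4$ nothing here decides which of the cases (D) and (S) a given non-perturbative gauge fixing selects. Third, for the bare vertex we have not excluded oscillations of large amplitude. Theorem 4 shows that a proof would have to use more than the positivity, symmetry and scale invariance of the vertex.
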